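\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pcf}{\chi_{\mathrm{pcf}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Proper Conflict-Free Coloring of Interval, Chordal Bipartite,\\ and Strongly Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is conflict-free if every nonisolated vertex sees some color exactly once among its neighbors. We prove that it is NP-complete to decide whether an interval graph has such a coloring with as many colors as its clique number. This carries the hardness theorem of Das and Santra from undirected path graphs down to interval graphs, and it settles the complexity on strongly chordal graphs. Our instances have no induced $K_{1,4}$, whereas interval graphs with no induced $K_{1,3}$ can be colored optimally in linear time. We compute an optimal coloring of an $n$-vertex interval graph in $2^{O(s)}n^{O(1)}$ time, where $s$ is the largest size of a clique-tree separator. The dependence on $s$ is optimal under the Exponential Time Hypothesis. For strongly chordal graphs we obtain $2^{O(s\log s)}n^{O(1)}$ time. Finally, the problem with three colors is NP-complete on chordal bipartite graphs. These results answer all three questions posed by Das and Santra.
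\end{abstract}

\section{Introduction}
\label{sec:intro}

A proper conflict-free coloring is a proper coloring that gives each nonisolated vertex a witness, that is, a neighbor whose color appears on none of its other neighbors. Witnesses can cost an extra color. Consider two triangles with one common vertex. Every proper three-coloring repeats both of the other colors around that vertex, so four colors are needed.

Write $\pcf(G)$ for the least number of colors in such a coloring and $\omega(G)$ for the clique number. On interval graphs, and more generally on strongly chordal graphs, $\pcf(G)$ is either $\omega(G)$ or $\omega(G)+1$~\cite[Theorem~5]{DS}. We study how hard it is to tell these two values apart. In an interval model, a witness must keep its color off the entire interval that it serves. Two disjoint witnesses can sometimes reserve the same color over a common stretch of the line. This possibility of sharing makes the problem hard.

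The notion is due to Fabrici et al.~\cite{FLRS} and was developed by Caro et al.~\cite{CPS}. For every fixed palette of at least three colors, the decision problem is NP-complete on bipartite graphs, as shown by Ahn, Im, and Oum~\cite{AIO}, and on perfect elimination bipartite graphs, as shown by Pradhan and Sharma~\cite{PS}. The latter paper also solves proper interval graphs in linear time. The closest work is that of Das and Santra~\cite{DS}. They prove that deciding $\pcf(G)=\omega(G)$ is NP-complete on undirected path graphs, using paths in a star. Their instances contain induced suns and are therefore neither interval nor strongly chordal. They also prove hardness on chordal bipartite graphs for each fixed palette of at least four colors, and they solve strongly chordal graphs with clique-tree separators of size at most $s$ in $n^{2^{O(s+1)}}$ time. Their introduction reports earlier results of theirs, namely hardness on well-partitioned chordal graphs and an algorithm for interval graphs parameterized by the clique number.

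Das and Santra leave three questions open: the complexity on interval and strongly chordal graphs, fixed-parameter tractability in $s$, and the case of three colors on chordal bipartite graphs. Table~\ref{tab:results} compares their results with ours.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Class & Known~\cite{DS} & Here\\
\midrule
Interval, strongly chordal & complexity open & NP-complete at $\omega$\\
Interval, parameter $s$ & $n^{2^{O(s+1)}}$ & $2^{O(s)}n^{O(1)}$, tight under ETH\\
Strongly chordal, parameter $s$ & $n^{2^{O(s+1)}}$ & $2^{O(s\log s)}n^{O(1)}$\\
Chordal bipartite & NP-complete for $k\ge4$ & NP-complete for $k=3$\\
\bottomrule
\end{tabular}
\caption{Earlier and new results. The letter $k$ denotes a fixed palette size.}
\label{tab:results}
\end{table}

\noindent\textbf{Our results}
\begin{enumerate}[leftmargin=*]
\item \textbf{Hardness on interval graphs.} Deciding $\pcf(G)=\omega(G)$ is NP-complete on connected $K_{1,4}$-free interval graphs (Theorem~\ref{thm:hard}). The $K_{1,3}$-free interval graphs are the proper interval graphs~\cite{Roberts}, so the size of the excluded star is best possible unless $\mathrm{P}=\mathrm{NP}$.

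\item \textbf{Chordal bipartite graphs.} The problem is NP-complete for three colors (Theorem~\ref{thm:bip}). This completes the classification by palette size.

\item \textbf{An optimal exponent on interval graphs.} An optimal coloring can be found in $2^{O(s)}n^{O(1)}$ time (Theorem~\ref{thm:interval}). Under the Exponential Time Hypothesis, even $2^{o(\omega)}n^{O(1)}$ time is impossible, although $s<\omega$.

\item \textbf{Strongly chordal graphs.} The problem is fixed-parameter tractable in $s$, with no restriction on the clique number (Theorem~\ref{thm:strong}).
\end{enumerate}

Section~\ref{sec:prelim} fixes the notation. The two reductions are in Sections~\ref{sec:hard} and~\ref{sec:bip}, and the two algorithms are in Sections~\ref{sec:interval} and~\ref{sec:strong}. Section~\ref{sec:conclusion} lists what remains open.

\section{Notation and preliminaries}
\label{sec:prelim}

Graphs are finite and simple, $n$ is the number of vertices, and $N(v)$ is the open neighborhood of $v$. A \emph{PCF $k$-coloring} is a proper coloring from a palette of size $k$ in which every nonisolated vertex $v$ has a \emph{witness}, a neighbor whose color occurs exactly once on $N(v)$. Such a coloring can be checked in polynomial time. A graph is \emph{$H$-free} if it has no induced copy of $H$.

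A chordal graph is \emph{strongly chordal} if it has no induced sun~\cite{Farber}. Every interval graph is strongly chordal and is an undirected path graph. A bipartite graph is \emph{chordal bipartite} if all its induced cycles have length four. We use standard facts about chordal and interval graphs from~\cite{Golumbic}. A \emph{clique tree} is a tree on the maximal cliques in which the cliques containing any one vertex form a subtree. Its \emph{separators} are the intersections of adjacent cliques. We write $s=s(G)$ for the largest size of an intersection of two distinct maximal cliques, with $s=0$ if there is no such pair. This is the largest separator size in every clique tree. Interval graphs have a clique tree that is a path.

Given an interval model, we identify each vertex $v$ with its closed interval $[\ell(v),r(v)]$. The \emph{load} of a point is the number of intervals containing it. A family of intervals has a proper $k$-coloring exactly when every load is at most $k$.

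\begin{lemma}\label{lem:basic}
Fix a proper $k$-coloring of a family of intervals.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v$ is contained in another member $w$, then $w$ is a witness for $v$.
\item If $w$ is a witness for $v$ and $p\in v\setminus w$, then no interval containing $p$ has the color of $w$. In particular, $w$ contains every point of $v$ of load $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), every other neighbor of $v$ meets $w$. In (b), an interval containing $p$ is either $v$ or a neighbor of $v$ different from $w$.
\end{proof}

The Exponential Time Hypothesis (ETH) implies that \textsc{3-SAT} with $N$ variables cannot be solved in time $2^{o(N)}$ times a polynomial in the input size~\cite{IP}. We assume that clauses are nonempty and have no repeated literal.

\section{Hardness on interval graphs}
\label{sec:hard}

As in the reduction of Das and Santra, information is carried by the colors missing from large cliques. Here the cliques lie along a line, and each misses at most one color. We first convert a formula into a network whose wires do not cross. We then represent each wire by an interval, whose choice of witness records the value of the wire.

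\begin{theorem}\label{thm:hard}
Deciding whether $\pcf(G)=\omega(G)$ is NP-complete on connected $K_{1,4}$-free interval graphs. Unless ETH fails, it cannot be decided on these graphs in $2^{o(\omega(G))}n^{O(1)}$ time.
\end{theorem}

\subsection{Networks without crossings}

A \emph{gate} has an ordered list of input wires and an ordered list of output wires. The first two columns of Table~\ref{tab:gates} give the six kinds of gates and their constraints on Boolean values. Inputs are called $x$ or $x_i$, and outputs are called $y$ or $y_i$. A \textsc{fork} has zero, one, or two outputs, which we call \emph{copies} of its input. A copy may equal the input and cannot be smaller.

A \emph{network} consists of lists of wires $W_0,\dots,W_T$, with $W_0$ and $W_T$ empty, and of stages $1,\dots,T$. Stage $j$ is a nonempty list of gates. Their inputs, read in order, form $W_{j-1}$, and their outputs form $W_j$. The \emph{width} is the largest number of wires in a list or gates in a stage. The network is \emph{satisfiable} if some assignment of $0$ or $1$ to each wire meets all the constraints.

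\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Gate & Constraint & Inputs $(R_x,b_x)$ & Outputs $(a_y,L_y)$\\
\midrule
\textsc{fork} & $x\le y_i$ for all $i$ & $(\{0\},4)$ & $(1,\{2\}),\ (2,\{3\})$\\
\textsc{or} & $x_1\vee x_2\le y$ & $(\{2\},3),\ (\{3\},4)$ & $(1,\{5\})$\\
\textsc{choice} & $x\le y_1\vee y_2$ & $(\{1,3\},4)$ & $(1,\{3\}),\ (3,\{5\})$\\
\textsc{and} & $x_1\wedge x_2\le y$ & $(\{0\},2),\ (\{2\},4)$ & $(1,\{2,4\})$\\
\textsc{zero} & $x=0$ & $(\varnothing,4)$ & none\\
\textsc{one} & $y=1$ & none & $(1,\varnothing)$\\
\bottomrule
\end{tabular}
\caption{The gates and their local endpoint positions. A \textsc{fork} with $d$ outputs uses the first $d$ pairs in the last column.}
\label{tab:gates}
\end{table}

The next lemma removes crossings with a constant-size gadget, following the standard approach to planar satisfiability~\cite{Lichtenstein}.

\begin{lemma}\label{lem:network}
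From a \textnormal{\textsc{3-SAT}} formula with $N$ variables, one can construct in polynomial time a network of width $O(N)$ that is satisfiable exactly when the formula is.
\end{lemma}
\begin{proof}
We apply one gate at a time and pass all other wires through forks with one output. Two adjacent wires can be exchanged by the following steps, where copies keep their names:
\[
(x,y)\to(x,x,y,y)\to(x,o,y)\to(x,p,e,q,y)\to(x,p,p,e,e,q,q,y)\to(p,e,e,q)\to(y',x').
\]
The first step forks both wires. The second applies \textsc{or} to the middle pair. The third uses two \textsc{choice} gates to impose $o\le p\vee e\vee q$. The fourth forks these three wires. The fifth applies \textsc{and} and then \textsc{zero} to the first pair, and likewise to the last pair. The sixth applies two \textsc{or} gates.

If $x=1$, then $o=1$ and $p=0$. Thus $e$ or $q$ equals $1$, and so $x'=1$. Symmetrically, $y\le y'$. Conversely, for any $x,y$, the values
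\[
o=x\vee y,\qquad p=\neg x\wedge y,\qquad e=x\wedge y,\qquad q=x\wedge\neg y
\]
extend to an assignment with $x'=x$ and $y'=y$. We may therefore treat $x'$ and $y'$ as copies of $x$ and $y$.

For each variable, apply \textsc{one} and then \textsc{choice}, and label the two resulting wires by the two literals of that variable. Copies inherit labels. Process the clauses in turn. For each literal of a clause, fork the wire labeled by its negation, and move one copy to the end of the list by exchanges. Combine these copies by \textsc{and} gates, and send the result to \textsc{zero}. After the last clause, delete the remaining wires by forks without outputs. The width is $2N+O(1)$.

A satisfying truth assignment satisfies the network if each labeled wire receives the truth value of its label. Conversely, suppose the network is satisfied. For each variable, make true one literal whose initial wire has value $1$. All wires labeled by true literals then have value $1$. A false clause would send the value $1$ to a \textsc{zero} gate, so every clause is true.
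\end{proof}

\subsection{From networks to intervals}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The clique number of an interval graph can be computed in polynomial time, so the problem is in NP. Start with a network from Lemma~\ref{lem:network}. In this proof, all intervals are sets of consecutive integers.

\step{The layout.}
Choose integers $o_0<\dots<o_T$, called \emph{centers}. If stage $j$ has $g$ gates, leave exactly $5g+1$ points strictly between $o_{j-1}$ and $o_j$. These points form \emph{region} $j$. Its first point and every fifth point after it are \emph{walls}. Its other points are \emph{inner}. The $i$th gate of the stage occupies the points from the $i$th wall to the next wall, which we number locally $0,1,\dots,5$.

A wire $x\in W_j$ leaves a gate of stage $j$. By Table~\ref{tab:gates}, this gate specifies a point $a_x$ and a set $L_x$ in region $j$. The gate that $x$ enters specifies a set $R_x$ and a point $b_x$ in region $j+1$. Introduce the following \emph{wire intervals} for $x$:
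\[
I_x=[a_x,b_x],\qquad [a_x,r]\ \ (r\in R_x),\qquad [\ell,b_x]\ \ (\ell\in L_x).
\]
Call those of the second kind \emph{$1$-options} and those of the third kind \emph{$0$-options}. Figure~\ref{fig:choice} shows one gate. Two properties follow from the table.
\begin{enumerate}[label=(W\arabic*)]
\item The intervals of a wire in $W_j$ contain $o_j-1$, $o_j$, and $o_j+1$, and contain no other center.
\item If $x$ precedes $y$ in $W_j$, then $a_x<a_y$ and $b_x<b_y$. Hence no other wire interval contains $I_x$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=.42cm,font=\small]
\foreach \p in {0,5} \draw[dashed,gray] (\p,-.5)--(\p,7.6);
\foreach \p in {0,...,5} \node at (\p,-1.1) {$\p$};
\draw[very thick] (-1.5,7) node[left] {$I_x$}--(4,7);
\draw (-1.5,6)--(3,6);
\draw (-1.5,5)--(1,5);
\draw[very thick] (1,3.6)--(6.5,3.6) node[right] {$I_{y_1}$};
\draw (3,2.6)--(6.5,2.6);
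\draw[very thick] (3,1.2)--(6.5,1.2) node[right] {$I_{y_2}$};
\draw (5,.2)--(6.5,.2);
\foreach \p/\h in {4/7,3/6,1/5,1/3.6,3/2.6,3/1.2,5/.2} \fill (\p,\h) circle (1.7pt);
\end{tikzpicture}
\caption{A \textsc{choice} gate between its two walls. Thin lines are the options with an endpoint specific to this gate. The option of $x$ ending at $1$ and the option of $y_2$ starting at $5$ can be witnesses of the same color.}
\label{fig:choice}
\end{figure}

\step{The fillers.}
We add further intervals to prescribe the loads. For a point $p$ in region $j$, let $u(p)$ be the number of wire intervals containing $p$, increased by one if $p$ is inner. For consecutive points $p,p+1$ of the region, put $\delta=u(p+1)-u(p)$. Add $\delta$ copies of $[o_{j-1},p]$ if $\delta>0$, and $-\delta$ copies of $[p+1,o_j]$ if $\delta<0$. Also add two copies each of $[o_{j-1},o_j-1]$ and $[o_{j-1}+1,o_j]$. All walls of region $j$ now have the same load, and its inner points have load one less.

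Let $k$ be the largest load so far. Add copies of each whole region $[o_{j-1}+1,o_j-1]$ until its walls have load $k$. Add copies of each singleton $\{o_j\}$ until that center has load $k$. Call all intervals added in this step \emph{fillers}, and let $G$ be the resulting interval graph. Then
\begin{equation}\label{eq:load}
\text{walls and centers have load $k$, and inner points have load $k-1$.}
\end{equation}
Thus $\omega(G)=k$. Each wire has at most five intervals, so both the maximum and the total variation of $u$ in a region are $O(N)$. It follows that $k=O(N)$ and that the construction is polynomial.

The doubled fillers make $G$ connected. Every filler lies in a doubled filler other than itself. No filler contains both $o_j-1$ and $o_j+1$ for any $j$. Every interval contains exactly one center, except for the copies of whole regions.

Suppose an interval $I$ meets four pairwise disjoint intervals. The middle two lie in $I$ and avoid its endpoints. Since $I$ contains at most one center, one of these two is a whole region. But then $I$ contains the centers on both sides of that region, a contradiction. So $G$ is $K_{1,4}$-free.

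\step{From a coloring to an assignment.}
Fix a PCF $k$-coloring, and choose a witness $w_x$ for each $I_x$. Let $x\in W_j$. By Lemma~\ref{lem:basic}(b) and~\eqref{eq:load}, $w_x$ contains all walls and centers in $I_x$, including $o_j-1,o_j,o_j+1$. It is therefore an interval of a wire in $W_j$. Call $x$ \emph{right-short} if $w_x$ ends before $b_x$, and \emph{left-short} if $w_x$ starts after $a_x$. By (W2), at least one of these holds. Give $x$ the value $1$ if it is right-short and $0$ otherwise. A wire of value $0$ is thus left-short.

Consider a gate. The witness of an input contains its wall $0$, and the witness of an output contains its wall $5$. Hence the witness of a right-short input is an interval of an input of this same gate. Likewise, the witness of a left-short output is an interval of an output of this gate. We also have the following rule for an input $x$ and an output $y$.
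\begin{quote}
$(*)$ If an inner point of $I_x\cap I_y$ lies in neither $w_x$ nor $w_y$, then $w_x$ misses $I_y$ and $w_y$ misses $I_x$.
\end{quote}
Indeed, only one color is absent at that point. By Lemma~\ref{lem:basic}(b), both $w_x$ and $w_y$ have this color. They are distinct by (W1), so the rule follows from the definition of a witness.

At a \textsc{zero} gate, no input interval ends before position $4$, so the input is not right-short. At a \textsc{fork}, suppose $x$ is right-short and $y_i$ is left-short. Then $w_x$ ends at $0$, and $w_{y_i}$ starts at $2$ or $3$. The point $a_{y_i}$ lies in neither witness, yet $w_{y_i}$ meets $I_x$. This contradicts $(*)$.

At a \textsc{choice} gate, suppose $x$ is right-short and both outputs are left-short. Then $w_x$ ends at $1$ or $3$. If it ends at $1$, it meets $I_{y_1}$, and $w_{y_1}$ starts at $3$ or $5$. This contradicts $(*)$ at position $2$. If $w_x$ ends at $3$, it meets $I_{y_2}$, and $w_{y_2}$ starts at $5$. This contradicts $(*)$ at position $4$.

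The reflection $p\mapsto5-p$ exchanges inputs with outputs and right-short with left-short. It turns \textsc{zero}, the two-output \textsc{fork}, and \textsc{choice} into \textsc{one}, \textsc{or}, and \textsc{and}, respectively. The same arguments therefore apply to these gates, and all constraints hold.

\step{From an assignment to a coloring.}
Fix a satisfying assignment of the network. For each wire $x$, we select an option $w_x$ and enlarge it to $I_x$. If $x=1$, we select a $1$-option, which gains inner points only at the gate that $x$ enters. If $x=0$, we select a $0$-option, which gains inner points only at the gate that $x$ leaves. The constraints at \textsc{zero} and \textsc{one} ensure that a suitable option exists. No points are gained at these two gates.

At a \textsc{fork} with $x=1$, the option $w_x$ gains $[1,4]$, and no output gains a point here. If $x=0$, the outputs gain at most the disjoint sets $\{1\}$ and $\{2\}$. At a \textsc{choice} gate there are three cases.
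\begin{enumerate}
\item If $x=0$, the outputs gain at most the disjoint sets $[1,2]$ and $[3,4]$.
\item If $x=1$ and $y_2=1$, select the option of $x$ ending at $3$. It gains $\{4\}$, and $w_{y_1}$ gains at most $[1,2]$.
\item If $x=1$ and $y_2=0$, then $y_1=1$. Select the option of $x$ ending at $1$. Instead of enlarging $w_x$ and $w_{y_2}$ separately, replace both by the single interval $I_x\cup I_{y_2}$. This adds one to the load on $[2,4]$. Here $w_x$ misses $I_{y_2}$, and $w_{y_2}$ misses $I_x$.
\end{enumerate}
The \textsc{or} and \textsc{and} gates are handled by reflection, with the values $0$ and $1$ exchanged.

Each option takes part in at most one replacement. Loads increase only at inner points, and by at most one. The modified family therefore has a proper $k$-coloring. Give each original interval the color of the interval that replaced it, or its own color if it was not modified. This coloring of $G$ is proper, since two options with a common replacement are disjoint. The replacement of $w_x$ contains $I_x$, and any option that shares this replacement misses $I_x$. So $w_x$ is a witness for $I_x$. All options and fillers have witnesses by Lemma~\ref{lem:basic}(a).

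Thus $\pcf(G)=\omega(G)$ exactly when the formula is satisfiable. Since $\omega(G)=O(N)$, the lower bound under ETH follows as well.
\end{proof}

\section{Chordal bipartite graphs}
\label{sec:bip}

On chordal bipartite graphs, palettes of size at most two are easy to test~\cite[Proposition~4]{DS}, and every fixed palette of size at least four gives an NP-complete problem~\cite[Theorem~2]{DS}. We settle the remaining size. We borrow from~\cite{DS} the device of joining the variable side completely to the clause side, so that every long cycle through an occurrence has a chord.

\begin{theorem}\label{thm:bip}
Deciding whether a chordal bipartite graph has a PCF $3$-coloring is NP-complete.
\end{theorem}
\begin{proof}
Take a \textsc{3-SAT} formula with $m\ge3$ clauses. For each variable $x_i$, introduce vertices $t_{i,1},\dots,t_{i,2m}$. Those with odd second index represent $x_i$, and the others represent $\neg x_i$. For each $h<2m$, add two nonadjacent \emph{twins}, both adjacent to $t_{i,h}$ and $t_{i,h+1}$. Let $A$ be the set of all these twins. Add a set $Y=\{g_1,\dots,g_m\}$ and join it completely to $A$. For each literal of clause $j$, add an \emph{occurrence vertex} adjacent to $g_j$. Join it also to $t_{i,2j-1}$ if the literal is $x_i$, and to $t_{i,2j}$ if it is $\neg x_i$. Finally, attach one leaf to each $t$-vertex and each occurrence vertex.

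\step{The graph class.}
Apart from the leaves, one side of a bipartition consists of $A$ and the occurrence vertices, and the other of $Y$ and the $t$-vertices. Suppose there is an induced cycle of length at least six. Each $t$-vertex has at most one occurrence neighbor. If the cycle contains an occurrence vertex $u$, it therefore contains a path $g_j,u,t,a$ with $a\in A$, and $g_ja$ is a chord. Otherwise the cycle has at least three vertices in $A$, so it avoids $Y$. It cannot contain both members of a pair of twins. It thus lies in a disjoint union of paths, which is impossible.

\step{From a coloring to an assignment.}
In a PCF $3$-coloring, $A$ and $Y$ use disjoint sets of colors, so at least one of them is monochromatic. We show that both are.

Suppose $A$ has color $1$ and $Y$ uses both $2$ and $3$. Since $m\ge3$, we may assume that $2$ is repeated on $Y$. Each vertex of $A$ must then see color $3$ exactly once. Hence just one vertex $g\in Y$ has color $3$, and all $t$-vertices have color $2$. The occurrence neighbors of $g$ must have color $1$. Then $N(g)$ is monochromatic, a contradiction.

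Suppose instead that $Y$ has color $2$ and $A$ uses both $1$ and $3$, with $1$ repeated. The vertices of $Y$ need witnesses, so just one vertex $a\in A$ has color $3$. Its twin has color $1$, which forces color $2$ on their two $t$-neighbors. Then $N(a)$ is monochromatic, again a contradiction.

We may thus assume that $A$ has color $1$ and $Y$ has color $2$. Every vertex of $A\cup Y$ sees color $3$ exactly once. The colors $2$ and $3$ therefore alternate along each sequence $t_{i,1},\dots,t_{i,2m}$. Declare a literal true if its representatives have color $2$. Each $g_j$ has an occurrence neighbor of color $3$, whose $t$-neighbor has color $2$. So every clause is true.

\step{From an assignment to a coloring.}
Give $A$ color $1$ and $Y$ color $2$. Color a $t$-vertex $2$ if its literal is true and $3$ otherwise. In each clause, give color $3$ to the occurrence vertex of one true literal, and color $1$ to the other occurrence vertices. This is proper, and every vertex of $A\cup Y$ sees color $3$ exactly once.

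Let $v$ be a vertex with an attached leaf. Some color $\alpha$, different from that of $v$, occurs at most once on its other neighbors. For a $t$-vertex, take the color different from $1$ and from its own. For an occurrence vertex, there are only two other neighbors and two candidate colors. Color the leaf $\alpha$ if $\alpha$ is absent, and otherwise with the color different from $\alpha$ and from that of $v$. Then $v$ has a witness, and it is the witness of its leaf.
\end{proof}

\section{An exact algorithm for interval graphs}
\label{sec:interval}

Recording an arbitrary witness for each of $s$ intervals can take about $s\log s$ bits. We show that a suitably chosen coloring needs only $O(s+\log n)$ bits at each point.

\begin{theorem}\label{thm:interval}
An optimal PCF coloring of an interval graph can be computed in $2^{O(s)}n^{O(1)}$ time. Unless ETH fails, this cannot be improved to $2^{o(s)}n^{O(1)}$.
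\end{theorem}

The lower bound follows from Theorem~\ref{thm:hard}, because $s<\omega(G)$. For the algorithm, assume that $G$ is connected and not complete. It suffices to test each palette size $k\le n$.

Let $Q_1,Q_2,\dots$ be the maximal cliques in the order of a clique path. Call a vertex \emph{private} if it belongs to only one of them. Represent a vertex $v$ that lies exactly in $Q_i,\dots,Q_j$ by $[i-\alpha_v,j+\alpha_v]$. Choose distinct numbers $\alpha_v\in(0,1/2)$, with the private vertices receiving the smallest ones. Then rename the endpoints $1,\dots,2n$ in order. The intervals through any point belong to one maximal clique, so at most $2s$ of them are nonprivate. The private intervals of $Q_i$ lie in the interior of every nonprivate interval of $Q_i$.

A \emph{demand} is an interval contained in no other. Demands are nonprivate, and their left and right endpoints occur in the same order. By Lemma~\ref{lem:basic}(a), only demands need attention.

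\subsection{Extensions of witnesses}

Add $k$ singleton \emph{sentinels} to the left of all intervals and $k$ to the right. A \emph{certificate} has two parts. The first is a bijection $\sigma$ from $V(G)$ and the left sentinels to $V(G)$ and the right sentinels. We call each pair $(w,\sigma(w))$ a \emph{link}. The second assigns integers $\lambda(w)\le\ell(w)$ and $\rho(w)\ge r(w)$ to each $w$, with equality for sentinels. We require
\begin{equation}\label{eq:link}
\rho(w)<\ell(w')\quad\text{and}\quad r(w)<\lambda(w')\qquad\text{for every link }(w,w').
\end{equation}
We say that $w$ \emph{serves} a demand $v$ if $w\ne v$, $w$ meets $v$, and $v\subseteq[\lambda(w),\rho(w)]$. We also require that every demand be served.

The links form $k$ chains of disjoint intervals and thus define a proper $k$-coloring. By~\eqref{eq:link}, an interval serving $v$ is a witness for $v$. Conversely, take a PCF $k$-coloring and link each color class from left to right. Choose a witness for each demand, and let $[\lambda(w),\rho(w)]$ be the union of $w$ and the demands that chose it. This gives a certificate.

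The \emph{right extension} of $w$ is $(r(w),\rho(w)]$, and its \emph{left extension} is $[\lambda(w),\ell(w))$.

\begin{lemma}\label{lem:ply}
In a certificate of minimum total extension length, every point lies in at most two right extensions and at most two left extensions.
\end{lemma}
\begin{proof}
If $\rho(w)>r(w)$, then $\rho(w)$ is the right endpoint of a demand served only by $w$. Otherwise we could decrease $\rho(w)$. Call this demand \emph{right-critical} for $w$. Define \emph{left-critical} demands symmetrically. We first prove the following claim.

\begin{quote}
Let $v$ be a demand not served by $u$, with $r(u)<r(v)<\rho(u)$. Let $y$ be the last demand with $\ell(y)<r(v)$. Then $u'=\sigma(u)$ serves $y$.
\end{quote}

Let $v^*$ be right-critical for $u$. It comes after $v$ and meets $u$, so $v$ meets $u$ as well. Since $u$ does not serve $v$, we have $\ell(v)<\lambda(u)$. Every demand served by $u$ therefore comes after $v$ and contains $r(v)$. All these demands would be served by $v$ if $\rho(v)$ were changed to $\rho(u)$. This change would be an increase, because $v$ does not serve $v^*$. Put $z=\sigma(v)$.

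Suppose $\lambda(u')>r(v)$. Replace the links $(u,u'),(v,z)$ by $(v,u'),(u,z)$. Increase $\rho(v)$ to $\rho(u)$, and then reset $\rho(u)$ to $r(u)$. The new links satisfy~\eqref{eq:link}, and every demand is still served. The total length falls by at least $r(v)-r(u)$, a contradiction.

Hence $\lambda(u')\le r(v)<\ell(u')$, and $u'$ has a left-critical demand $y^*$. This demand starts before $r(v)$, so it equals or precedes $y$. It meets $u'$, and consequently
\[
\lambda(u')\le\ell(y)<r(v)<\ell(u')\le r(y).
\]
Suppose $u'$ does not serve $y$. Then $r(y)>\rho(u')$, so every demand served by $u'$ precedes $y$ and contains $\ell(y)$. All these demands would be served by $y$ if $\lambda(y)$ were changed to $\lambda(u')$. This would be a decrease, because $y$ does not serve $y^*$.

Put $p=\sigma^{-1}(y)$. The links $(u,u'),(v,z),(p,y)$ are distinct, since $u\ne v$ and $y$ starts before both $u'$ and $z$. Replace them by $(u,y),(v,u'),(p,z)$. Increase $\rho(v)$ to $\rho(u)$ and decrease $\lambda(y)$ to $\lambda(u')$. Then delete the right extension of $u$ and the left extension of $u'$. The first two new links satisfy~\eqref{eq:link} because the old link $(u,u')$ did. The third does because $\rho(p)<\ell(y)<r(v)<\lambda(z)$. Every demand is still served, and the total length falls. This contradiction proves the claim.

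Now suppose the right extensions of $u_1,u_2,u_3$ share a point. Their right-critical demands are distinct, so we may assume that $\rho(u_1)<\rho(u_2),\rho(u_3)$. Apply the claim to $u_2$ and to $u_3$, with $v$ right-critical for $u_1$. Both $u_2'=\sigma(u_2)$ and $u_3'=\sigma(u_3)$ serve the same demand $y$, and both start after $\ell(y)$. Let $y_2,y_3$ be their left-critical demands, and assume $\lambda(u_2')\le\lambda(u_3')$. Then
\[
\lambda(u_2')\le\ell(y_3)\le\ell(y)<\ell(u_2')\le r(y_2)\le r(y_3)\le r(y)\le\rho(u_2').
\]
So $u_2'$ serves $y_3$, although $y_3$ is served only by $u_3'$. This is a contradiction. The proof for left extensions is symmetric.
\end{proof}

\subsection{The states of the sweep}

For $p\in\{1,\dots,2n\}$, let $D_p$ be the ordered set of demands containing $p$. Let $C_p$ be the set of nonprivate intervals containing $p$. Both have size at most $2s$. Call a map $f_p\colon D_p\to V(G)$ with $f_p(v)\in N(v)$ \emph{admissible} if the following hold.
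\begin{enumerate}
\item Its image has at most six members outside $C_p$.
\item The set $D_p$ splits into four parts, possibly empty, such that $r(f_p(v))$ is nondecreasing on each of the first two and $\ell(f_p(v))$ is nondecreasing on each of the others.
\end{enumerate}
To list the admissible maps, choose the exceptional intervals, the four parts, and four monotone maps into a set of size at most $2s+6$. Each monotone map has at most $2^{4s+6}$ possibilities, so there are $2^{O(s)}n^6$ choices in all.

\begin{lemma}\label{lem:admissible}
In a certificate of minimum total extension length, choose an interval $f(v)$ serving each demand $v$. Then the restriction of $f$ to each $D_p$ is admissible.
\end{lemma}
\begin{proof}
A member of $f(D_p)$ that misses $p$ contains $p$ in an extension. By Lemma~\ref{lem:ply}, there are at most four such members. The private members that contain $p$ belong to one clique $Q_i$. Each serves a nonprivate interval of $Q_i$, so its right extension contains the points just after the last private endpoint of $Q_i$. There are thus at most two of them. This proves condition~1.

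By Lemma~\ref{lem:ply}, the right extensions split into two families of pairwise disjoint intervals, and so do the left extensions. A demand $v$ is not contained in $f(v)$. Hence $r(v)$ lies in the right extension of $f(v)$, or $\ell(v)$ lies in its left extension. Assign $v$ to the family of one such extension. Within a family, disjointness gives the monotonicity in condition~2.
\end{proof}

A \emph{state} at $p$ consists of an admissible map $f_p$ and a partition of
\[
B_p=\{w\in V(G):p\in w\}\cup f_p(D_p)
\]
into at most $k$ classes, in which every interval containing $p$ forms a class by itself. At most six other intervals have to be partitioned, so there are $2^{O(s)}n^6$ states. States at $p$ and $p+1$ are \emph{compatible} if their maps agree on $D_p\cap D_{p+1}$ and their partitions agree on $B_p\cap B_{p+1}$.

\subsection{Correctness and running time}

Suppose $G$ has a PCF $k$-coloring. Take the coloring and the map $f$ of a minimum certificate, and partition each $B_p$ by color. Lemmas~\ref{lem:basic}(b) and~\ref{lem:admissible} show that this gives a sequence of compatible states.

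Conversely, such a sequence defines a single map $f$ on the demands. For each $w$, the points $p$ with $w\in B_p$ are consecutive, because every demand mapped to $w$ meets $w$. We can therefore color from left to right so that the color classes on each $B_p$ are the prescribed classes. A class that meets the preceding set keeps its color, and each other class takes a color not yet used on $B_p$. Intersecting intervals receive different colors. If $v$ is a demand and $y\in N(v)\setminus\{f(v)\}$, choose an integer $p\in v\cap y$. Then $f(v)\in B_p$, and $y$ is alone in its class. Hence $f(v)$ is a witness for $v$.

A compatible sequence is a path through $2n$ layers of $2^{O(s)}n^6$ states each. Searching for such a path proves Theorem~\ref{thm:interval}.\qed

\section{Strongly chordal graphs parameterized by separator size}
\label{sec:strong}

\begin{theorem}\label{thm:strong}
An optimal PCF coloring of a strongly chordal graph can be computed in $2^{O(s\log(s+1))}n^{O(1)}$ time.
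\end{theorem}

We keep the two-level scheme of~\cite[Section~7]{DS}, which processes a clique tree and uses a local tree decomposition inside each clique. The states in that scheme contain histograms of colors, and these cause its large exponent. We avoid them in two steps. First, the witness color of each separator vertex is fixed in advance, as in the treewidth algorithm of Bodlaender, Kolay, and Pieterse~\cite{BKP}. Second, we show that only $O(s)$ colors must be remembered throughout a large clique.

Assume that $G$ is connected and not complete, so $s\ge1$. Fix $k$ with $\omega(G)\le k\le n$, and root a clique tree. For a node $Q$, let $S$ be its intersection with its parent, with $S=\varnothing$ at the root. Let $V_Q$ be the union of the cliques in its subtree. Denote its children by $Q_1,\dots,Q_d$, and put $H_i=Q\cap Q_i$. Strong chordality is used only through the following result.

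\begin{lemma}[{\cite[Lemma~14]{DS}}]\label{lem:local}
One can compute in polynomial time a tree decomposition on the vertex set $Q$, with bags of size at most $s$, such that each $H_i$ is contained in a bag.
\end{lemma}

\subsection{Signatures on a separator}

Give each vertex $v$ a color $c(v)$ and a proposed witness color $\gamma(v)\ne c(v)$. A \emph{signature} on $S$ specifies which of the $2|S|$ values $c(v),\gamma(v)$, $v\in S$, are equal. It also specifies a bit $\varepsilon(v)$ for each $v\in S$. The signature is \emph{realizable} at $Q$ if there are maps $c,\gamma$ on $V_Q$, with values in the palette and exactly these equalities on $S$, such that
\begin{itemize}
\item $c$ is a proper coloring of $G[V_Q]$;
\item each $v\in V_Q\setminus S$ has exactly one neighbor of color $\gamma(v)$;
\item each $v\in S$ has exactly $\varepsilon(v)$ neighbors of color $\gamma(v)$ in $V_Q\setminus S$.
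\end{itemize}
There are $2^{O(s\log(s+1))}$ signatures. The empty signature is realizable at the root exactly when $G$ has a PCF $k$-coloring.

At $Q$, rename the palette as a disjoint union $Q\cup X$ so that $c(v)=v$ for $v\in Q$. A signature on $S$ is realizable exactly when there are a map $\gamma\colon Q\to Q\cup X$ with $\gamma(v)\ne v$ and realizable signatures at the children, with bits $\varepsilon_i$, satisfying the following conditions. Here $e(v)=\sum_{i:v\in H_i}\varepsilon_i(v)$, and brackets denote indicators.
\begin{enumerate}[label=(\roman*)]
\item On $S$ and on each $H_i$, the equalities among the values $v,\gamma(v)$ are those of the corresponding signature.
\item We have $e(v)+[\gamma(v)\in Q]=1$ for $v\in Q\setminus S$, and $e(v)+[\gamma(v)\in Q\setminus S]=\varepsilon(v)$ for $v\in S$.
\end{enumerate}
Necessity follows by restriction. For sufficiency, condition (i) lets us permute the palette in each child realization so that it agrees with $c$ and $\gamma$ on $H_i$. The sets $V_{Q_i}\setminus H_i$ are disjoint, and their only outside neighbors lie in the respective $H_i$. The realizations thus combine into a proper coloring, and (ii) gives the required counts on $Q$.

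\subsection{Reducing the number of remembered colors}

Add $S$ to every bag from Lemma~\ref{lem:local}. Convert the result into a nice tree decomposition~\cite{Cygan} whose root and leaf bags equal $S$. For each $i$, insert a \emph{factor node} above a node whose bag contains $H_i$, with the same bag. All bags have size at most $2s$.

Associate two \emph{terms} with each $v\in Q$: a \emph{vertex term} $v$ with value $v$, and a term $v^*$ with value $\gamma(v)$. Both are present at the nodes whose bags contain $v$. The \emph{type} of $\gamma$ at a node records which of the terms there have equal values and which have values in $Q$. Conditions (i) and (ii), and the condition $\gamma(v)\ne v$, depend on $\gamma$ only through its types.

Join two terms if they have the same value and are present at a common node. Call the connected components \emph{pieces}. Each piece has one value, occupies a subtree, and contains at most one vertex term. A piece is \emph{loose} if its value is in $Q$ but it contains no vertex term.

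\begin{lemma}\label{lem:loose}
Without changing any type, $\gamma$ can be modified so that its loose pieces take at most $44s$ distinct values.
\end{lemma}
\begin{proof}
Put $w=4s$. Form a graph $\Gamma$ on the pieces with values in $Q$, joining two pieces if they have terms at a common node. Adjacent pieces have different values. We may give the loose pieces any values in $Q$ that preserve this property, since no type then changes. At most $w$ pieces meet any node, so $\Gamma$ has treewidth less than $w$. Its vertices can therefore be ordered so that each has fewer than $w$ earlier neighbors. In particular, a subgraph on $t$ vertices has at most $wt$ edges.

If $|Q|\le8w$, there is nothing to prove. Otherwise fix $Z\subseteq Q$ with $|Z|=8w$. Call a loose piece \emph{heavy} if it is adjacent to at least $4w$ of the pieces that contain the vertex terms of $Z$. If there are $h$ heavy pieces, then $4wh\le w(h+8w)$, so $h<3w$. Keep their values. Assign values from $Z$ to the other loose pieces in the order above. At each step, fewer than $4w$ members of $Z$ are excluded by neighbors containing vertex terms, fewer than $3w$ by heavy pieces, and fewer than $w$ by earlier choices. A value is thus always available. The loose pieces now take at most $11w=44s$ values.
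\end{proof}

Add $44s$ \emph{global terms}, present at every node. A \emph{pattern} at a node partitions its terms into classes and marks each class as \emph{inner} or \emph{outer}. Vertex terms and global terms must lie in inner classes, $v$ and $v^*$ must lie in different classes, and there may be at most $|X|$ outer classes.

Consider one pattern per node, such that adjacent patterns agree on their common terms, including the marks. The \emph{components} of this family are the classes of the equivalence relation generated by all its patterns. Two equivalence relations that agree on their common elements can be combined without creating new equivalences in either one. By induction along the tree, each component therefore meets each node in at most one class. Call the family \emph{good} if every inner component contains exactly one vertex term.

\begin{lemma}\label{lem:good}
Deleting the global terms from good families gives exactly the families of types of the maps $\gamma\colon Q\to Q\cup X$ with $\gamma(v)\ne v$. Inner classes correspond to values in $Q$.
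\end{lemma}
\begin{proof}
Given $\gamma$, apply Lemma~\ref{lem:loose}. Give the global terms values in $Q$ that include all values of loose pieces, and partition the terms at each node by value. An inner component has a single value $u\in Q$, so it has at most one vertex term. If $u$ is the value of a global term, the component contains all terms of value $u$, including the vertex term $u$. Otherwise it is a piece that is not loose. The family is therefore good.

Conversely, give each inner component of a good family the value of its vertex term. Give the outer components values in $X$ from the root downward, keeping them distinct at each node. This is possible because each occupies a subtree and at most $|X|$ meet any node. The resulting values of the terms $v^*$ define the required map.
\end{proof}

\subsection{Transitions and running time}

A state at a local node consists of a pattern and two kinds of counters. The counter of an inner class counts the forgotten vertex terms connected to it by the patterns at or below the node. The counter of a bag vertex $v$ is the sum of the bits $\varepsilon_i(v)$ chosen at the factor nodes at or below the node. We discard a state if any counter exceeds one.
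\begin{enumerate}
\item At a leaf, allow every pattern, with all counters zero.
\item When introducing $v$, extend the pattern to $v$ and $v^*$ in every possible way. Keep the old counters, and start the new ones at zero.
\item At the factor node for $Q_i$, choose a realizable signature whose equalities match the pattern on $H_i$. Add its bits to the vertex counters.
\item When forgetting $v$, its counter equals $e(v)$. Check (ii) for $v$, using the mark on the class of $v^*$. Add one to the counter of the class of $v$, and delete $v$ and $v^*$. Every inner class that becomes empty must have counter one.
\item At a join, require equal patterns and add the corresponding counters.
\end{enumerate}
At the local root, require for each inner class that its counter and its number of vertex terms sum to one. Read off the equalities on $S$, and compute $\varepsilon$ from (ii). Output this signature if every $\varepsilon(v)$ is at most one.

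The counters have their stated meanings by induction. At a join, this uses the fact that the two subtrees have disjoint sets of forgotten vertices and of factor nodes. Each inner component is tested either when its last term is forgotten or at the root. The successful computations thus correspond to the good families and child signatures that satisfy (i) and (ii). By Lemma~\ref{lem:good}, the output is exactly the set of realizable signatures at $Q$.

Each node has $O(s)$ terms and hence $2^{O(s\log(s+1))}$ states. The transitions at a node take time polynomial in this number, and there are polynomially many nodes over all cliques. Backtracking and the construction in Lemma~\ref{lem:good} recover a coloring. Trying each $k$ proves Theorem~\ref{thm:strong}.\qed

\section{Concluding questions}
\label{sec:conclusion}

On $K_{1,t}$-free interval graphs, the problem is solvable in linear time for $t\le3$ and NP-complete for $t\ge4$. On all interval graphs, the optimal dependence on either the clique number or the separator size is single-exponential under ETH. On chordal bipartite graphs, a fixed palette is hard exactly when it has at least three colors, assuming $\mathrm{P}\ne\mathrm{NP}$.

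For strongly chordal graphs, a logarithmic factor separates the exponent in Theorem~\ref{thm:strong} from the lower bound given by Theorem~\ref{thm:hard}. We do not know whether this factor can be removed. The exchanges in Lemma~\ref{lem:ply} depend on the linear order of the demands. Our reduction also uses intervals of many lengths, and it does not determine the complexity on interval graphs with only two lengths.

\end{document}
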